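\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Three-Card Proof of the Lower Bound on\\
Implementing Mediators in Asynchronous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geffner and Halpern \citeyearpar{GH21,GH23} proved that if
$k+t+1<n\le 4(k+t)$, then some $(k,t)$-robust equilibrium for $n$
players and a mediator has no $(k,t)$-robust implementation by
asynchronous communication among the players. Their proof uses two
games, one for a reduction from a variant of secure computation and
one for a reduction from weak consensus. We give a short proof from
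first principles, in which a single game covers the whole range, for
both robustness and strong robustness. The players have no inputs and
six actions each, and all that the mediator does is deal two cards from
a deck of three. We show that, without the mediator, either some
coalition can break the deal, or the conversation between two groups
of players gives away one of the cards.
\end{abstract}

\section{Introduction}

Ben-Or, Goldwasser, and Wigderson \citeyearpar{BGW88} showed that $n$
agents in a synchronous network can compute a function securely
without a trusted party, despite $t$ malicious agents, if $n>3t$.
Ben-Or, Canetti, and Goldreich \citeyearpar{BCG93} did the same for
asynchronous networks when $n>4t$. In game theory the trusted party is
called a \emph{mediator}, and one asks whether an equilibrium that
relies on it can be reproduced by players who only talk to each other.
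For example, B\'ar\'any \citeyearpar{Barany92} showed that four or more
players can replace the mediator of a correlated equilibrium.

Abraham, Dolev, Gonen, and Halpern \citeyearpar{ADGH06} brought the two
questions together by introducing \emph{$(k,t)$-robust equilibria}.
In such an equilibrium, $t$ malicious players cannot hurt the others,
and $k$ rational players cannot profit from a joint deviation, even
with the help of the malicious ones. In synchronous systems, these
equilibria can be implemented without the mediator if $n>3(k+t)$, and
this threshold is optimal \citep{ADGH06,ADH08}. For asynchronous
systems, Abraham, Dolev, Geffner, and Halpern \citeyearpar{ADGH19}
(ADGH below) gave an implementation for $n>4(k+t)$. Geffner and
Halpern \citeyearpar{GH21,GH23} (GH below) proved the matching lower
bound.

The proof of GH, which is the only one we know of, has two
cases.\footnote{Our description of GH follows the 2021 arXiv version.}
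For $3(k+t)\le n\le 4(k+t)$, they introduce two relaxations of secure
computation, show them to be equivalent, and prove that the majority
function cannot be computed in the relaxed sense. They then construct
a game in which a robust implementation of the mediator would compute
it. Since players can lie about their inputs, the actions of this game
include secret shares of the inputs actually used, and the payoffs
involve conditional probabilities of input profiles. For smaller $n$,
they construct a second game and appeal to the impossibility of weak
consensus \citep{L83}.

Our aim is to prove the same theorem with much less. The main
simplification is to let the mediator, rather than the players, supply
the secrets. It deals one card to player~1 and another to player~2
from a deck of three. With no inputs, there is nothing to lie about
and nothing to secret-share, and the payoffs take one line to write
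down. A robust implementation has to give the two players different
cards, and has to keep each card from being guessed with probability
above $1/2$. To see that it cannot, split the players into four groups
$A\ni1$, $B\ni2$, $C$, and $D$, each of size at most $k+t$. The deal
must finish without $D$, which may be silent. Since $C$ may tell
different stories to $A$ and to $B$, no conversation between $A$ and
$B$ can leave the same card possible for both players. As there are
only three cards, the conversation determines one of the two that were
dealt, and so $A$ or $B$ can guess too well. The groups $C$ and $D$ are
allowed to be empty, which is why small $n$ needs no separate argument.

Several ingredients come from earlier work. The three-card deck, and
the idea of looking at the cards consistent with a conversation, are
from the proof by Shamir, Rivest, and Adleman \citeyearpar{SRA81} that
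two players cannot play mental poker with unconditional security.
Delaying one party while another shows different faces to the remaining
two is the method behind the $n>4t$ bounds for secret sharing and
secure computation \citep{BKR94,Canetti96,ADS20,GH21}. From GH we take
the devices of having exactly $k+t$ deviators identify themselves
through their actions, of letting them bet on a secret, and of
reversing the payoffs when $k=0$. Our contribution is a game in which
these ideas fit together directly. The proof below relies on no
outside result.

\section{Basic Definitions}

\subsection{The Asynchronous Model}

We work in the model of ADGH and GH. Players $1,\dots,n$ are joined by
private, authenticated channels. A \emph{scheduler} repeatedly selects
a player, delivers some of the messages in transit to it, and gives it
a turn. It must eventually deliver every message, and it cannot deny a
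player turns forever. The scheduler sees who sends to whom and when,
and it may cooperate with the deviating players. It does not see the
coin tosses or moves of the other parties, or the contents of the
messages that they send each other.

In a turn, a player takes a \emph{step}: it tosses finitely many coins,
sends finitely many finite strings, and possibly makes its one move in
the game being played. Thus there are countably many possible steps.
Moves are not observed by the other players. The \emph{local history}
of a player lists, turn by turn, the messages that it received and the
step that it took. A strategy gives a distribution over the next step
as a function of the local history and the messages just received.

As in GH, moves are made at finite times. To define payoffs when a
player waits forever, we use the default-move approach of ADGH: the
game specifies an action that is assigned to any player who never
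moves. Requiring instead that nondeviating players move with
probability~1 would only shrink the set of candidate implementations.

\subsection{Implementing Mediators}

A game $\Gamma$ has two extensions. In the \emph{mediator game}
$\Gamma_d$, the players can communicate with a mediator, which follows
a fixed strategy $\sigma_d$. In the \emph{communication game}
$\Gamma_{ACT}$, they can communicate only with each other. In both,
payoffs are determined by the moves made in $\Gamma$. In general
$\Gamma$ may be a Bayesian game, in which players have inputs. Ours has
none, so we leave inputs out of the notation.

We write $u_i(\vec\sigma,\sigma_e)$ for the expected payoff of player
$i$ under the strategy profile $\vec\sigma$ and the scheduler
$\sigma_e$. We write $(\vec\sigma_{-T},\vec\tau_T)$ for the profile in
which the players in $T$ switch to $\vec\tau_T$.

\begin{definition}
A profile $\vec\sigma$ is \emph{$t$-immune} if
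\[
u_i((\vec\sigma_{-T},\vec\tau_T),\sigma_e)\ \ge\ u_i(\vec\sigma,\sigma_e)
\]
for all $\sigma_e$, all $T$ with $|T|\le t$, all $\vec\tau_T$, and all
$i\notin T$. It is \emph{$(k,t)$-resilient} (resp., \emph{strongly
$(k,t)$-resilient}) if, for all $\sigma_e$, all disjoint $K$ and $T$
with $1\le|K|\le k$ and $|T|\le t$, and all $\vec\tau_{K\cup T}$,
\[
u_i((\vec\sigma_{-(K\cup T)},\vec\tau_{K\cup T}),\sigma_e)\ \le\
u_i((\vec\sigma_{-T},\vec\tau_T),\sigma_e)
\]
for some (resp., all) $i\in K$. It is \emph{(strongly) $(k,t)$-robust}
if it is $t$-immune and (strongly) $(k,t)$-resilient.
\end{definition}

\begin{definition}
A profile $\vec\pi$ in $\Gamma_{ACT}$ \emph{implements} the profile
$\vec\sigma+\sigma_d$ in $\Gamma_d$ if every distribution over action
profiles that $\vec\pi$ induces with some scheduler is also induced by
$\vec\sigma+\sigma_d$ with some scheduler.
\end{definition}

ADGH also ask for the reverse inclusion. We do not use it, so the
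lower bound holds with either definition.

\section{Main Results}

We prove the theorem of GH in the following form.

\begin{theorem}\label{thm:main}
If $k+t+1<n\le 4k+4t$, then there is a strongly $(k,t)$-robust profile
$\vec\sigma+\sigma_d$ for $n$ players and a mediator that is not
implemented by any $(k,t)$-robust profile without the mediator.
\end{theorem}

Strong robustness implies robustness, so this one statement gives both
the robust and the strongly robust versions of their result.

Throughout, let $m=k+t$. The hypothesis of Theorem~\ref{thm:main}
forces $m\ge1$. We consider games in which a move includes playing a
\emph{card} from $\{0,1,2\}$.

\begin{definition}\label{def:deal}
A profile $\vec\pi$ without a mediator is an \emph{$m$-secure deal} if
the following hold for every scheduler, whenever a set $T$ of at most
$m$ players use arbitrary strategies and the rest follow $\vec\pi$.
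\begin{itemize}
\item[(a)] If $T$ contains neither 1 nor 2, then with probability 1,
players 1 and 2 both move and play different cards.
\item[(b)] If $T$ contains exactly one of 1 and 2, then the probability
that they both move and play the same card is at most $1/2$.
\end{itemize}
\end{definition}

Theorem~\ref{thm:main} is an immediate consequence of the next two
results, which are proved in Sections~\ref{sec:game}
and~\ref{sec:nodeal}.

\begin{theorem}\label{thm:game}
If $m\ge1$ and $n\ge m+2$, then there are an $n$-player game and a
strongly $(k,t)$-robust profile $\vec\sigma+\sigma_d$ in its mediator
game such that every $(k,t)$-robust implementation of
$\vec\sigma+\sigma_d$ is an $m$-secure deal.
\end{theorem}

\begin{theorem}\label{thm:nodeal}
If $2\le n\le 4m$, then there is no $m$-secure deal for $n$ players.
\end{theorem}

\section{Proof of Theorem~\ref{thm:game}}\label{sec:game}

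An action of player $i$ is a pair $(c_i,f_i)$, consisting of a card
$c_i\in\{0,1,2\}$ and a \emph{flag} $f_i\in\{0,1\}$. We say that $i$
\emph{raises its flag} if $f_i=1$. The default move is $(0,1)$, so a
player who never moves raises its flag. With $F=f_1+\dots+f_n$, the
\emph{score} of an action profile is
\[
v=\begin{cases}
0 & \text{if } F<m,\\
\mathbf{1}[c_1=c_2]-\frac12(f_1+f_2) & \text{if } F=m,\\
1 & \text{if } F>m.
\end{cases}
\]
Every player receives the payoff $v$ if $k\ge1$, and $-v$ if $k=0$.

Intuitively, $m$ players raise their flags to claim that they can break
the deal. If the claimants include neither 1 nor 2, they score when the
two cards coincide. If they include one of the two, the claim is an
even-money bet on the card of the other. The last case ensures that the
remaining players cannot void a claim by raising flags of their own, or
by stalling.

The profile $\vec\sigma+\sigma_d$ is as follows. Each player sends the
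mediator a greeting at its first turn. On first receiving a message,
the mediator draws $(d_1,d_2)$ uniformly from the six ordered pairs of
distinct cards, sets $d_i=0$ for $i\ge3$, sends $d_i$ to each player
$i$, and halts. Player $i$ plays $(d_i,0)$ when the mediator's message
arrives, and ignores all other messages.

\begin{lemma}\label{lem:mediator}
The profile $\vec\sigma+\sigma_d$ is strongly $(k,t)$-robust.
\end{lemma}

\begin{proof}
Fix a scheduler, and let a set $T$ of at most $m$ players deviate.
Since $n>m$, some player greets the mediator, and so every $i\notin T$
plays $(d_i,0)$. Hence $v=0$ unless $|T|=m$ and everyone in $T$ raises
its flag. We claim that $\mathbb{E}[v]\le0$.

If $1,2\notin T$, then $c_1\ne c_2$, so $v=0$. If $1,2\in T$, then
$v\le0$. In the remaining case we may assume by symmetry that $1\in T$
and $2\notin T$. The card $d_2$ appears only in a private message to
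player~2 and in that player's move, and it does not affect who sends
messages when. So, conditional on $d_1$ and on the actions of the
players in $T$, the card $c_2=d_2$ is uniform on the two cards other
than $d_1$. It thus equals $c_1$ with conditional probability at most
$1/2$, which proves the claim.

If $k=0$, resilience is vacuous. The expected payoff is $0$ with no
deviation and $-\mathbb{E}[v]\ge0$ with one, which is $t$-immunity. If
$k\ge1$, then $t<m$, so every deviation by at most $t$ players leaves
all payoffs at $0$. This gives $t$-immunity. It also shows that the
right-hand side of the resilience inequality is $0$, while the
left-hand side is $\mathbb{E}[v]\le0$ for every player.
\end{proof}

Now let $\vec\pi$ be a $(k,t)$-robust implementation of
$\vec\sigma+\sigma_d$.

\begin{lemma}\label{lem:score}
For every scheduler, if at most $m$ players deviate from $\vec\pi$,
then $\mathbb{E}[v]\le0$.
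\end{lemma}

\begin{proof}
Fix the scheduler and a deviation $\vec\tau_T$ with $|T|\le m$. For
$S\subseteq T$, let $V(S)$ be the expected score under
$(\vec\pi_{-S},\vec\tau_S)$. No flag is raised under
$\vec\sigma+\sigma_d$, and $\vec\pi$ implements it, so
$V(\emptyset)=0$.

If $k=0$, then $t$-immunity, applied to any player outside $T$, gives
$-V(T)\ge-V(\emptyset)=0$. Suppose that $k\ge1$. Given a nonempty
$S\subseteq T$, choose $K\subseteq S$ of size $\min(k,|S|)$. Then
$|S\setminus K|\le t$, and all players have the same payoff, so
resilience gives $V(S)\le V(S\setminus K)$. By induction on $|S|$, we
get $V(T)\le V(\emptyset)=0$.
\end{proof}

It remains to check that $\vec\pi$ is an $m$-secure deal. Fix a
scheduler and a deviation by a set $T$ with $|T|\le m$, and let
$j=|T\cap\{1,2\}|$. Since $n-2\ge m$, we can enlarge $T$ to a set $T'$
of exactly $m$ players by adding players from $\{3,\dots,n\}$. Let
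everyone in $T'$ behave just as before, except that it raises its flag
in any move that it makes. Moves are not observed, so this changes
nothing but those flags.

All flags in $T'$ are now raised, including those of players who never
move. If some other flag is raised, then $v=1$. If not, then
$v=\mathbf{1}[c_1=c_2]-j/2$. In either case,
\[
v\ \ge\ \mathbf{1}[c_1=c_2]-j/2 .
\]
For $j=1$, Lemma~\ref{lem:score} therefore gives
$\Pr[c_1=c_2]\le1/2$, which implies (b). For $j=0$, we have $v\ge0$, so
Lemma~\ref{lem:score} gives $v=0$ with probability~1. When $v=0$, we
have $c_1\ne c_2$ and no flag outside $T'$ is raised; in particular,
players 1 and 2 have both moved. This is (a). \qed

\section{Proof of Theorem~\ref{thm:nodeal}}\label{sec:nodeal}

Suppose that $\vec\pi$ is an $m$-secure deal and that $2\le n\le4m$.
Partition the players into sets $A$, $B$, $C$, and $D$, each of size at
most $m$, with $1\in A$ and $2\in B$. The sets $C$ and $D$ may be
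empty. We consider one deviation by each of the four sets.

For $N\ge0$, let $\sigma_e^N$ be the following scheduler. It works in
rounds $1,2,\dots$, and in each round it gives one turn to each of the
players $1,\dots,n$. A message sent in round $r$ is delivered at the
recipient's turn in round $r+1$, unless the sender is in $D$, in which
case it is delivered in round $\max(r,N)+1$. Messages delivered
together are sorted by sender, and then by order of sending.

In the \emph{silent execution}, the players in $D$ send nothing, the
others follow $\vec\pi$, and the scheduler is $\sigma_e^0$. By
Definition~\ref{def:deal}(a) with $T=D$, players 1 and 2 both move with
probability~1. We can therefore fix $N$ such that the probability $p$
that both have moved by the end of round $N$ satisfies
\[
p>2/3 .
\]
From here on, the scheduler is $\sigma_e^N$ and the players in $D$
follow $\vec\pi$. None of their messages arrives before round $N+1$.
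So if the players outside $D$ follow $\vec\pi$ for $N$ rounds, their
local histories in those rounds are distributed as in the silent
execution.

By a \emph{history} we mean a tuple $H$ of local histories of the
players outside $D$ through round $N$. Let $\Pr(H)$ be its probability
in the silent execution. Call $H$ \emph{good} if $\Pr(H)>0$ and players
1 and 2 both move in $H$. There are countably many histories, so the
probabilities of the good ones sum to $p$. The \emph{conversation}
$\gamma(H)$ lists, round by round, the messages sent in $H$ from each
player in $A$ to each player in $B$, and from each player in $B$ to
each player in $A$. For a conversation $\gamma$, let $X_\gamma$ be the
set of cards that player~1 plays in good histories with conversation
$\gamma$. Define $Y_\gamma$ in the same way for player~2.

\begin{lemma}\label{lem:disjoint}
For every conversation $\gamma$, the sets $X_\gamma$ and $Y_\gamma$ are
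disjoint.
\end{lemma}

\begin{proof}
Suppose that $H$ and $H'$ are good histories with the same
conversation, that player~1 plays $x$ in $H$, and that player~2 plays
$x$ in $H'$. Let the players in $C$ deviate as follows. In each round
$r\le N$, each of them sends to the players in $A$ what it sends them
in round $r$ of $H$, and to the players in $B$ what it sends them in
round $r$ of $H'$.

Let $E_r$ be the event that, through round $r$, the players in $A$ have
their local histories from $H$ and the players in $B$ have theirs from
$H'$. The event $E_0$ is certain. Suppose that $E_{r-1}$ holds, where
$1\le r\le N$. Then in round $r$ a player in $A$ receives exactly what
it receives in $H$. This is true of messages from $A$ by $E_{r-1}$, of
messages from $B$ by $E_{r-1}$ and $\gamma(H')=\gamma(H)$, and of
messages from $C$ by construction; nothing arrives from $D$. Since
$\Pr(H)>0$, the player takes its round-$r$ step from $H$ with positive
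probability. The same reasoning applies to the players in $B$ and the
history $H'$. The players randomize independently, so $E_r$ has
positive probability given $E_{r-1}$.

Thus $E_N$ has positive probability. On $E_N$, players 1 and 2 both
play $x$, contradicting Definition~\ref{def:deal}(a) with $T=C$.
\end{proof}

\begin{lemma}\label{lem:guess}
We have
$\displaystyle\sum_{H\text{ good}}\frac{\Pr(H)}{|Y_{\gamma(H)}|}\le\frac12$
\ and \
$\displaystyle\sum_{H\text{ good}}\frac{\Pr(H)}{|X_{\gamma(H)}|}\le\frac12$.
\end{lemma}

\begin{proof}
Let the players in $A$ simulate $\vec\pi$ for $N$ rounds, sending the
messages that it prescribes but postponing their moves. At its turn in
round $N+1$, each of them knows all the messages that it exchanged with
$B$ in the first $N$ rounds, and the round in which each was sent. It
forwards this record to player~1. In round $N+2$, player~1 assembles
the conversation $\gamma$ and plays a uniformly random card from
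$Y_\gamma$ (or any card, if $Y_\gamma$ is empty).

Counting the postponed moves as made, each good history $H$ occurs with
probability $\Pr(H)$. When it does, player~2 has played a card in
$Y_{\gamma(H)}$, and player~1 matches it with probability
$1/|Y_{\gamma(H)}|$. The first inequality now follows from
Definition~\ref{def:deal}(b) with $T=A$. The second follows in the same
way with $T=B$.
\end{proof}

If $H$ is good, then $X_{\gamma(H)}$ and $Y_{\gamma(H)}$ are nonempty,
and by Lemma~\ref{lem:disjoint} they are disjoint subsets of a deck of
three cards. So one of them has size 1 and the other has size at
most~2. Adding the inequalities of Lemma~\ref{lem:guess}, we get
\[
1\ \ge\ \sum_{H\text{ good}}\Pr(H)
\left(\frac1{|X_{\gamma(H)}|}+\frac1{|Y_{\gamma(H)}|}\right)
\ \ge\ \frac32\,p\ >\ 1,
\]
a contradiction. This proves Theorem~\ref{thm:nodeal}, and with it
Theorem~\ref{thm:main}. \qed

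\begin{remark}
The same game shows that Theorem~\ref{thm:main} also holds for
$n=m+1\ge2$. Lemmas~\ref{lem:mediator} and~\ref{lem:score} use only
$n>m$. When $j=1$, enlarging $T$ to $T'$ requires only $n-2\ge m-1$, so
a robust implementation still satisfies (b). Now take $A=\{1\}$,
$B=\{2,\dots,n\}$, and $C=D=\emptyset$. Then (a) is needed only for
$T=\emptyset$, where it follows from the definition of implementation.
\end{remark}

\section{Conclusion}

We have given a direct proof that $n>4(k+t)$ players are needed to
implement every $(k,t)$-robust mediator in an asynchronous system. The
obstruction is already present for a mediator that receives no
information and sends each player a single card. The proof also gives
each of the four multiples of $k+t$ a role: one group may be silent,
one may be two-faced, and each of the other two may try to guess a
card.

Lemma~\ref{lem:disjoint} derives its contradiction from an event whose
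probability is positive but may be tiny. This is to be expected, since
ADGH show that $n>3(k+t)$ suffices when a small error is allowed. We
have not addressed the separate results of GH on secure computation,
or their question about the threshold for games with a punishment
strategy.

\end{document}
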